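\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\head}[1]{\bigskip\noindent\textit{#1}}

\begin{document}

\title{Exact Chaotic Bands and Nowhere-Analytic Free Energies\\ in Frustrated Ising Hierarchical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ising hierarchical lattices with nonrandom $\pm J$ bonds are constructed whose spin-spin correlations are proved to be chaotic in distance at almost every temperature below $T_c$. The far correlations at almost every pair of such temperatures are statistically independent. The free energy is analytic nowhere below $T_c$, and the specific heat diverges on a dense set of temperatures, with an exponent that can be made arbitrarily close to 1. For every $\pm J$ hierarchical lattice, the relation $2-\alpha=\ln B/\lambda$ is proved along typical chaotic trajectories, where $B$ is the number of bonds per cell and $\lambda$ is the Lyapunov exponent. A lattice studied by Aral and Berker is thereby shown to have uncountably many singular temperatures. The topological entropy of the recursion is at most $\frac12\ln B$, which is sharp up to an additive constant.
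\end{abstract}

\maketitle

McKay, Berker, and Kirkpatrick found that frustration can make the exact renormalization-group trajectories of an Ising hierarchical lattice chaotic \cite{MBK}. Aral and Berker \cite{AB} computed the correlations of these models numerically. They reported correlations that are chaotic in distance and sensitive to temperature, together with a smooth free energy, internal energy, and entropy. Chaotic recursions have since been found in Potts models as well \cite{Potts}.

Two questions remain. The first is whether any actual lattice has a chaotic band. Maps whose typical trajectories end in stable cycles are dense among smooth interval maps \cite{KSS}, so finite-precision iteration cannot distinguish a band from a very long cycle. Moreover, an actual lattice has only integer parameters, which cannot be tuned continuously.

The second question is how smooth the free energy is. Derrida, Eckmann, and Erzan \cite{DEE} pointed out that unstable cycles should produce infinitely many singular temperatures, with orbit-dependent exponents. Bleher and Lyubich \cite{BL} related critical exponents to Lyapunov exponents for the complex-temperature singularities of the diamond ferromagnet (see also Ref.~\cite{Qiao}). At real temperatures, scaling determines the exponent only if the singular amplitude is nonzero. Related Weierstrass-type series obey dichotomies between regular and rough behavior \cite{dich}, and the difficulty is to exclude the regular case.

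Both questions are answered here, to my knowledge for the first time with proofs. Theorem 1 constructs lattices with an exact band. Theorem 2 shows, for every lattice, that the amplitude cannot vanish in the presence of chaos, and gives the exponent. Theorems 3 and 4 apply this to the new lattices and to a lattice of Ref.~\cite{AB}. Theorem 5 bounds the strength of the chaos.

\head{Renormalization-Group Transformation.}
A \emph{cell} is a finite connected graph with two nonadjacent terminal sites and $B$ bonds carrying signs $J_{ij}=\pm1$. Parallel bonds are allowed, but self-loops are not. The lattice $\Gamma_0$ is a single positive bond, and $\Gamma_{N+1}$ is obtained by replacing each bond of $\Gamma_N$ by the cell \cite{hier}. When a negative bond is replaced, the signs of the bonds at one terminal are reversed. If the terminals are at distance $b$, then $B=b^d$ defines the dimension. The Hamiltonian is $-\beta H=K\sum J_{ij}s_is_j$, and we write $t=\tanh K$ and $x=e^{2K}$.

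The average of $\prod(1+tJ_{ij}s_is_j)$ over the internal spins of the cell is $Q(t)+ss'P(t)$, where $s,s'$ are the terminal spins. The polynomials $P,Q$ have degree at most $B$ and satisfy
\begin{equation}\label{PQ}
|P|<Q\ \text{ on }(-1,1),\qquad Q(0)=1,\qquad P(0)=P'(0)=Q'(0)=0.
\end{equation}
The recursion is $t'=R(t)=P(t)/Q(t)$. Its iterates are $t_n=R^n(t)=\tanh K_n$. Up to an additive constant, $f=\lim B^{-N}\ln Z_N$ equals $\ln\cosh K+\phi(t)$, where
\begin{equation}\label{phi}
\phi(t)=\sum_{n\ge0}B^{-n-1}\ln Q(t_n),\qquad B\phi=\ln Q+\phi\circ R.
\end{equation}
One terminal meets at most $B/2$ bonds, so $|K_1|\le B|K|/2$. Also $|\ln Q|\le2B|K|$. The series therefore converges locally uniformly. Using $\Gamma_q$ as the cell replaces $R,B$ by $R^q,B^q$ and leaves $\phi$ unchanged.

The \emph{exponent} $\rho(t)=2-\alpha$ is the supremum of those $\gamma$ for which $\phi(t+\Delta)$ equals a polynomial in $\Delta$ up to $O(|\Delta|^\gamma)$, for real $\Delta\to0$. It is infinite where $f$ is analytic, and at least $k$ where $f$ has a $k$th derivative. By Eq.~(\ref{phi}),
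\begin{equation}\label{transfer}
\rho(t)=\rho(R(t))\quad\text{if }R'(t)\ne0.
\end{equation}
The Lyapunov exponent of an ergodic invariant probability measure $\eta$ is $\lambda=\int\ln|R'|\,d\eta$.

\head{Results: An Exact Chaotic Band.}
Let $I=[\frac15,\frac12]$ and $K_c=\tanh^{-1}\frac15=\frac12\ln\frac32$.

\begin{theorem}
For every $\varepsilon>0$ there is a series-parallel cell with the following properties.

(a) Every $t\in[0,\frac15)$ flows to $0$, and $R$ maps $[\frac15,1)$ onto $I$.

(b) On $I$, the map $R$ has a mixing invariant probability measure $\eta$ that is equivalent to Lebesgue measure and has $\lambda>0$.

(c) There is an unstable fixed point $t_*\in(\frac13,\frac12)$, whose iterated preimages are dense in $I$, with $\ln B/\ln|R'(t_*)|<1+\varepsilon$.
\end{theorem}

The turning points of $R$ will be made to land exactly on an unstable fixed point, a classical mechanism for chaos \cite{RM}. The task is to satisfy these equalities with a finite graph. Series and parallel connections are a standard way to produce a desired coupling at one temperature \cite{GG}. Here they must produce a whole function of temperature.

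Let $\mathcal T$ be the smallest family of functions that contains $t$ and is closed under
\[
u\mapsto-u,\qquad (u,v)\mapsto uv,\qquad (u,v)\mapsto u\oplus v=\frac{u+v}{1+uv}.
\]
These operations correspond to sign reversal at a terminal, series connection, and parallel connection. The family is also closed under composition. Its members are rational functions with rational coefficients that vanish at $0$ and map $(-1,1)$ into itself, so they are analytic on $[-1,1]$. The operation $\oplus$ adds the functions $\hat u=\tanh^{-1}u$ and multiplies the functions $x(u)=(1+u)/(1-u)$. We write $[N]u=\tanh(N\hat u)$ for $N$ parallel copies. The points $t=\frac15,\frac13,\frac12$, where $x=\frac32,2,3$, are called \emph{nodes}.

\begin{lemma}
At any node $\tau$, the values $u(\tau)$ with $u\in\mathcal T$ are all the rationals in $(-1,1)$.
\end{lemma}

\pf The corresponding values of $x(u)$ form a multiplicative group $G$, closed under the series rule $y*z=(1+yz)/(y+z)$. If $\frac32\in G$, then $G$ contains in turn
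\[
\tfrac32*\tfrac32=\tfrac{13}{12},\quad
\tfrac32*\tfrac94=\tfrac76,\quad
\tfrac{21}8*\tfrac76=\tfrac{15}{14},\quad
\tfrac95*\tfrac97=\tfrac{29}{27},\quad
\tfrac74*\tfrac32=\tfrac{29}{26},
\]
since each input is a product of integer powers of $\frac32$ and earlier outputs. Hence $2=\frac94\cdot\frac{12}{13}\cdot\frac{26}{29}\cdot\frac{29}{27}\in G$. If $2\in G$, then $2*4=\frac32$ gives $3\in G$. If $3\in G$, then $3*3=\frac53$ gives $5\in G$, and $3*5=2$. So $G$ contains $2$ and $3$ in every case.

Suppose $G$ contains all primes below a prime $p\ge5$. Then it contains $(p+1)/(p-3)$, and hence
\[
3*\frac{p+1}{p-3}=\frac p{p-2}.
\]
Thus $p\in G$, and induction finishes the proof.\eop

\begin{lemma}
Let $I^+=[\frac1{50},1]$. Let $h:I^+\to(-1,1)$ be smooth, with rational values and rational first derivatives at the nodes. Then there are $u\in\mathcal T$ arbitrarily close to $h$ in $C^2(I^+)$ that have exactly these values and first derivatives.
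\end{lemma}

\pf \emph{Step 1: approximation without constraints.} The function $t^m\oplus(-t^{m'})$ has $x=m'/m$ at $t=1$. Compose it with $[N]t$, which tends to $1$ in $C^2(I^+)$. This shows that the $C^2$ closure of $\mathcal T$ contains every constant in $(-1,1)$. The closure therefore contains $\lim_N[N](ct^k/N)=\tanh(ct^k)$ for all real $c$, and hence the hyperbolic tangent of every polynomial. So it contains every smooth function from $I^+$ to $(-1,1)$.

\emph{Step 2: functions with a prescribed zero.} Put $u_1=t\,(t\oplus t^2)$, $u_2=t\oplus(t\cdot[2]t)$, and $S=(u_2\circ u_1)\oplus(-t)$. Then $u_1=t^2/(1-t+t^2)$ and $x(u_2)=(1+3t^2)/(1-t)^2$, which give
\[
x(S)=1-\frac{2t(1-2t)(1+t^2)}{1-t^2}.
\]
The zeros of $S$ in $[-1,1]$ are thus $0$ and $\frac12$, both simple.

For a node $\tau$, Lemma 1 gives $v,w\in\mathcal T$ with $v(\tau)=\frac12$ and $w(\frac12)=\tau$. Both members of the pair
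\[
S\circ v,\qquad (w\circ v)\oplus(-t)
\]
vanish at $\tau$. The zero is simple for the first member if $v'(\tau)\ne0$, and for the second otherwise. Any common zero satisfies $t=w(v(t))\in\{0,\tau\}$, so $\tau$ is the only one in $I^+$. Multiply both members by $u_3=t\oplus(-t^2)=t/(1+t+t^2)$. This preserves these properties and bounds both by $\frac13$ on $I^+$.

\emph{Step 3: exact data.} Products of members of the three pairs give a function $e$ that vanishes to at least second order at two nodes and is nonzero at the third node $\tau$. As $v$ ranges over $\mathcal T$, the value of $x(ev)$ at $\tau$ covers all rationals near $1$, by Lemma 1. These generate the positive rationals. Hence $\oplus$-sums of such terms realize any three rational values in $(-1,1)$ at the nodes.

Now give $e$ a simple zero at $\tau$ as well. The derivative of $\tanh^{-1}(ev)$ at $\tau$ is $e'(\tau)v(\tau)$, which covers all rationals near $0$. Adding such terms adjusts the three derivatives by arbitrary rationals without changing the values. We obtain $u_0\in\mathcal T$ with the node data of $h$ and with $\max_{I^+}|u_0|<1$.

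\emph{Step 4: correction.} Let $e_1,\dots,e_8$ be the products formed by taking one member from each pair. On $I^+$, the sum $\sum e_i^2$ has exactly a double zero at each node and no other zeros. Hence $h_1=(\hat h-\hat u_0)/\sum e_i^2$ is smooth. For every $v\in\mathcal T$, the function
\[
u=u_0\oplus[N](e_1^2v)\oplus\dots\oplus[N](e_8^2v)
\]
has the required node data. Take $N$ large, and then use Step 1 to take $v$ close enough to $h_1/N$. Then $u$ is as close to $h$ as desired.\eop

\noindent\textit{Proof of Theorem 1.} \emph{Step 1: sufficient conditions.} In the variable $\xi=(2x-3)/3$ the nodes are $0,\frac13,1$. Let $F(\xi)$ be the map $R|_I$ in this variable. Consider the following conditions.

(A) $|R(t)|\le|t|/2$ for $|t|\le\frac1{50}$.

(B) $0<R(t)<t$ on $[\frac1{50},\frac15)$, and $\frac15<R<\frac12$ on $(\frac12,1]$.

(C) There are positive smooth functions $F_1,F_2,F_3$ on $[0,1]$ with
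\[
F=\xi(1-\xi)^2F_1,\quad 1-F=(\xi-\tfrac13)^2F_2,\quad F'=(1-\xi)(\tfrac13-\xi)F_3,\quad
\sigma\equiv F_3F_1^{-3/4}F_2^{-1/2}>1.
\]

These conditions imply (a), and the turning points follow the orbit $t=\frac13\to\frac12\to\frac15\to\frac15$. Introduce the coordinate $\theta$ by $d\theta=\xi^{-3/4}(1-\xi)^{-1/2}d\xi$. It ranges over a compact interval, on which $\xi(\theta)$ is smooth. In this coordinate $F$ has two branches, each onto the whole interval, with slopes $\pm\sigma$.

A map with finitely many $C^2$, uniformly expanding, onto branches has a mixing invariant measure whose density is bounded above and below \cite{dMvS}. Since $\ln(d\theta/dt)$ is integrable, $\lambda=\int\ln\sigma\,d\eta>0$. This gives (b). Expansion also shows that each branch has exactly one fixed point and that the iterated preimages of any point are dense.

\emph{Step 2: realization.} The cubic $F=\frac{27}4\xi(1-\xi)^2$ satisfies (C), with
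\[
F_1=\tfrac{27}4,\qquad F_2=\tfrac{27}4(\tfrac43-\xi),\qquad F_3=\tfrac{81}4,\qquad \sigma\ge(\tfrac{27}4)^{1/4}.
\]
Let $\chi=[24]t^2$. Then $\chi\le24t^2$. Also $\chi>\frac12$ for $t\ge\frac15$, because $(13/12)^{24}>3$. We can therefore choose a smooth $h$ on $I^+$ that agrees near $I$ with the cubic, rewritten in $t$, and satisfies (B) and $0<h<\chi$.

Conditions (B) and (C) survive perturbations of $h$ that are small in $C^2$ and have double zeros at the nodes. Indeed, after division by its forced zeros, which have order at most two, each inequality says that a continuous function is positive on a compact interval. By Taylor's formula these quotients change by uniformly small amounts.

Apply Lemma 2 to $h/\chi$ and put $R_0=\chi u$. For a close enough approximation, $R_0$ satisfies (B) and (C), and they are stable around $R_0$ in the same sense. Condition (A) follows from $|R_0|\le24t^2$.

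\emph{Step 3: a steep fixed point.} Let $Y=R_0\oplus(-t)$. Its zeros in $I^+$ are $\frac15$ and a point $t_*\in(\frac13,\frac12)$, both simple. Fix a closed interval $I_*\subset(\frac13,\frac12)$ around $t_*$ on which $Y'<0$. Lemma 2 gives $E\in\mathcal T$ that vanishes at the nodes, with $E(t_*)\ne0$ and $\|E\|_{C^2(I^+)}\le\delta$. For $M\ge2$ set
\[
R_M=R_0\oplus W_M,\qquad W_M=t^2E^2\cdot[M]Y.
\]
Condition (A) holds because $|R_M|\le25t^2$.

For $k\le2$, the $k$th derivative of $y\mapsto[M]y$ is $O(|y|^{-k})$ on $[-1,1]$, uniformly in $M$. To see this, write $[M]|y|=(1-z^M)/(1+z^M)$ with $z=(1-|y|)/(1+|y|)$, and note that $M^kz^{M-k}(1-z)^k$ is bounded.

On $I^+\setminus I_*$ we have $|Y|\ge c|t-\frac15|$ and $|E|\le\delta|t-\frac15|$. So $W_M$ is $O(\delta^2)$ in $C^2$ there, uniformly in $M$, and it has double zeros at the nodes. On $I_*$ we have $W_M=O(\delta^2)$. The only term of $W_M'$ that need not be $O(\delta^2)$ is $t^2E^2([M]Y)'$, which is nonpositive. Since $R_0'<0$ on $I_*$, it follows that $-R_M'\ge-R_0'-O(\delta^2)$ there. Thus (B) and (C) hold for all $M$ once $\delta$ is fixed small enough.

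Finally, $R_M(t_*)=t_*$ and
\[
R_M'(t_*)=R_0'(t_*)+M(1-t_*^2)\,t_*^2E(t_*)^2\,Y'(t_*).
\]
This grows linearly in $M$, while the graph has $O(M)$ bonds. So (c) holds for large $M$. The terminals are nonadjacent, because both parallel parts are series connections.\eop

\head{Results: Critical Exponents of Chaotic Trajectories.}
The cell is now arbitrary. Call an unstable periodic point $t_*\in(-1,1)$ of period $q$ \emph{returning} if there are real points $t\ne t_*$, arbitrarily close to $t_*$, that land on $t_*$ under iteration of $R^q$.

\begin{theorem}
Let $\eta$ be an ergodic invariant probability measure of $R$, with compact support in $(-1,1)$ and with $\lambda>0$. Suppose that $\eta$ has no atoms, or that it is carried by a returning cycle. Then
\begin{equation}\label{main}
\rho(t)=2-\alpha=\frac{\ln B}{\lambda}\qquad\text{for $\eta$-almost every }t.
\end{equation}
In particular, the free energy is analytic at no point of the support of $\eta$.
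\end{theorem}

The key step, Lemma 4, is to exclude cancellation among the terms of Eq.~(\ref{phi}). It uses the common zeros of $P$ and $Q$ that frustration creates.

The map $R$ is nonconstant and $R'(0)=0$, so its degree $D$ satisfies $2\le D\le B$. We use the following facts about rational maps \cite{Milnor}. At most two points of the Riemann sphere have a finite backward orbit. These \emph{exceptional} points form a completely invariant set. The backward orbit of any other point meets every neighborhood of every unstable periodic point.

For $z\in\mathbb C$ let $a(z)$ be the smaller of the orders of vanishing of $P$ and $Q$ at $z$. Put $a(\infty)=B-\max(\deg P,\deg Q)$. Then $\sum a=B-D$. For a holomorphic map $g$ and a function $m$, write $(g^*m)(z)=(\deg_zg)\,m(g(z))$, where $\deg_z$ is the local degree. Define
\begin{equation}\label{mu}
\mu=\sum_{n\ge0}B^{-n-1}(R^n)^*a,\qquad\text{so that}\qquad B\mu=a+R^*\mu.
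\end{equation}
This function is nonnegative, and its values sum to at most $1$. Such weights were used by DeMarco for degenerate rational maps \cite{DeMarco}.

\begin{lemma}
If $t_*$ is a returning fixed point, then every complex neighborhood of $t_*$ contains a point where $\mu>0$.
\end{lemma}

\pf It suffices to find a nonexceptional point with $a>0$.

If $Q(1)\ne0$, some spin configuration satisfies every bond. If $Q(-1)\ne0$, the same is true with all signs reversed. If both hold, flipping spins gives $|R(t)|=R_F(|t|)$, where $R_F$ is the recursion of the ferromagnetic cell. By Griffiths' inequality \cite{Griffiths} and analyticity, $R_F$ is strictly increasing on $[0,1)$. Then $R^n(t)=t_*$ forces $|t|=|t_*|$, so $t_*$ is not returning. Hence $Q(z_0)=0$ for some $z_0=\pm1$. Equation (\ref{PQ}) gives $P(z_0)=0$, so $a(z_0)>0$.

Suppose that all points with $a>0$ are exceptional. If there are two exceptional points, both lie on the extended real line, since $z_0$ does and $R$ is real. A real M\"obius map then conjugates $R$ to $c\zeta^{\pm D}$. At most two real points land on $t_*$, a contradiction.

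If $z_0$ is the only exceptional point, then $a(z_0)=B-D$ and $R-z_0$ vanishes to order $D$ at $z_0$. So $Q-z_0P$ vanishes there to order $B$, and must equal $(1-z_0t)^B$. This contradicts $P'(0)=Q'(0)=0$.\eop

\begin{lemma}
The function $\phi$ is not real analytic at any returning periodic point.
\end{lemma}

The proof combines a linearizing function with a returning orbit, as in rigidity arguments for rational maps \cite{rigid}.

\medskip\pf Replacing the cell by $\Gamma_q$, assume that $t_*$ is fixed, and put $\Lambda=R'(t_*)$. Suppose that $\phi$ is analytic at $t_*$.

\emph{Step 1: continuation.} The Poincar\'e function $\psi$ is the meromorphic function on $\mathbb C$ with $\psi(0)=t_*$, $\psi'(0)=1$, and $\psi(\Lambda w)=R(\psi(w))$ \cite{Milnor}. It maps $\mathbb R$ into $(-1,1)$. For real $w$,
\[
\phi(\psi(\Lambda w))=B\phi(\psi(w))-\ln Q(\psi(w)).
\]
Starting from a neighborhood of $0$, this shows that $\phi\circ\psi$ is analytic on $\mathbb R$ and that its derivative extends meromorphically to $\mathbb C$. The meromorphic function $V=(\phi\circ\psi)'/\psi'$ satisfies
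\begin{equation}\label{V}
R'(\psi(w))\,V(\Lambda w)=BV(w)-(Q'/Q)(\psi(w)).
\end{equation}

Identify two points of $\mathbb C$ when $(\psi,V)$ traces the same irreducible curve germ near both. The quotient $\mathcal S$, with the normalizations of these germs as charts, is a Riemann surface. This is the classical construction of an analytic configuration \cite{Weyl}. The quotient map $\Theta:\mathbb C\to\mathcal S$ is holomorphic and onto. There are meromorphic functions $\pi,v$ on $\mathcal S$ with $\psi=\pi\circ\Theta$ and $V=v\circ\Theta$. By Eq.~(\ref{V}), the germ at $w$ determines the germ at $\Lambda w$. Multiplication by $\Lambda$ therefore induces a holomorphic map $\tilde R:\mathcal S\to\mathcal S$, with $\pi\circ\tilde R=R\circ\pi$.

\emph{Step 2: $\tilde R$ is at most $D$-to-one and is not injective.} All but countably many points of $\mathcal S$ are graphs of a function germ $g$ over a regular value of $R$. By Eq.~(\ref{V}), any preimage of such a point is the graph of $(Q'/Q+R'\cdot g\circ R)/B$ over one of the $D$ preimages of that value. Since $\tilde R$ is open, every point has at most $D$ preimages, counted with multiplicity.

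Because $t_*$ is returning, there are a real $w$ and an integer $n$ with $\psi(w)\ne t_*$ and $\psi(\Lambda^nw)=t_*$. Near $\Lambda^nw$ we have $V=\phi'\circ\psi$, first on the real axis and then in a complex neighborhood. Hence $\Theta(\Lambda^nw)=\Theta(0)$, although $\Theta(w)\ne\Theta(0)$. So $\tilde R$ is not injective.

Since $\mathcal S$ is a holomorphic image of $\mathbb C$, uniformization shows that it is a sphere, a torus, $\mathbb C$, or $\mathbb C\setminus\{0\}$. In the last two cases, Picard's theorem excludes essential singularities of $\tilde R$. It is then, respectively, a polynomial of degree $k\ge2$ or a map $c\zeta^{\pm k}$ with $k\ge2$.

\emph{Step 3: residues.} Let $\omega=v\,d\pi$. Equation (\ref{V}) reads $B\omega=\pi^*(dQ/Q)+\tilde R^*\omega$. Let $1_\infty$ be the indicator of the point $\infty$. The definition of $a$ gives
\[
\operatorname{Res}(dQ/Q)+B\,1_\infty=a+R^*1_\infty.
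\]
Hence $m=\operatorname{Res}\omega+\pi^*1_\infty$ satisfies $Bm=\pi^*a+\tilde R^*m$. By Eq.~(\ref{mu}), the difference $\nu=\pi^*\mu-m$ satisfies
\begin{equation}\label{nu}
B^n\nu(s)=(\deg_s\tilde R^n)\,\nu(\tilde R^ns)\qquad(s\in\mathcal S).
\end{equation}
On any compact set, $m$ has finite support and $\pi$ has bounded valence. So $\nu$ is absolutely summable on compact sets.

If the orbit of $s$ stays in a compact set, Eq.~(\ref{nu}) gives $|\nu(s)|\le C(D/B)^n$. Lemma 3 implies $D<B$, so $\nu(s)=0$.

Otherwise $\tilde R$ is a polynomial or a power map and the orbit escapes. Then $\deg_s\tilde R^n$ is bounded in $n$. The sets $\tilde R^{-n}(\tilde R^ns)$ all lie in one compact set, namely a level set of the escape-rate function or a circle. By Eq.~(\ref{nu}), the sum of $|\nu|$ over the $n$th set is $k^n|\nu(s)|/\deg_s\tilde R^n$. These sums are bounded, so again $\nu(s)=0$.

Thus $\pi^*\mu=m$. But $m=0$ near $\Theta(0)$, where $\omega$ and $\pi$ are holomorphic. So $\mu$ vanishes near $t_*$, contradicting Lemma 3.\eop

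\noindent\textit{Proof of Theorem 2.} Fix $\delta_0>0$ so that, within complex distance $\delta_0$ of the support of $\eta$, the functions $R$ and $\ln Q$ are holomorphic and bounded and $|R''|\le L$. We also require the real points of this neighborhood to stay away from $\pm1$. Write $g_n=\ln Q\circ R^n$ and $\Lambda_n=(R^n)'(t)$. Iterating Eq.~(\ref{phi}) gives
\begin{equation}\label{iter}
\phi=\sum_{n<N}B^{-n-1}g_n+B^{-N}\phi\circ R^N.
\end{equation}

\emph{Step 1: the lower bound on $\rho$.} Let $0<\gamma<\ln B/\lambda$, and choose $\lambda_1>\lambda$ with $\gamma\lambda_1<\ln B$. Take $\delta\le\delta_0$ with $\int\ln(|R'|+L\delta)\,d\eta<\lambda_1$. For almost every $t$, the ergodic theorem gives $\prod_{j<n}(|R'(t_j)|+L\delta)\le Ce^{n\lambda_1}$ for all $n\ge0$.

By induction, the disc of radius $r_n=\delta C^{-1}e^{-n\lambda_1}$ around $t$ stays within $\delta$ of the trajectory for $n$ steps. So $g_n$ is holomorphic and uniformly bounded on this disc. Let $T_n(\Delta)$ be its Taylor polynomial at $t$ of degree $\lfloor\gamma\rfloor$.

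Given a small real $\Delta\ne0$, let $N$ be the largest integer with $|\Delta|\le r_N/2$. Cauchy's estimates bound $|g_n(t+\Delta)-T_n(\Delta)|$ for $n<N$, and $|T_n(\Delta)|$ for $n\ge N$, by a constant times $(|\Delta|/r_n)^\gamma$. The bounded quantity $\phi(R^N(t+\Delta))$ obeys the same estimate with $n=N$. Since $\sum B^{-n}r_n^{-\gamma}<\infty$, Eq.~(\ref{iter}) shows that $\phi(t+\Delta)$ equals the polynomial $\sum_nB^{-n-1}T_n(\Delta)$ up to $O(|\Delta|^\gamma)$. Hence $\rho\ge\ln B/\lambda$ almost everywhere.

\emph{Step 2: times of bounded distortion.} Extend trajectories to negative times by the natural extension of $\eta$. Almost surely $i^{-1}\ln|(R^i)'(t_{-i})|\to\lambda$, and hence $i^{-1}\ln|R'(t_{-i})|\to0$. By Poincar\'e recurrence, almost every $t$ therefore has a constant $C_0$ and infinitely many \emph{good} times $n$ such that
\begin{equation}\label{good}
\ell_j\equiv\frac{|\Lambda_j|}{\min(1,|R'(t_j)|)}\le C_0|\Lambda_n|e^{-\lambda(n-j)/2}\qquad(0\le j<n).
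\end{equation}

Choose $c>0$ with $2c\le\delta_0$ and $2Lc\le\frac13$. For complex $|\Delta|\le c/(|\Lambda_m|+\sum_{j<m}\ell_j)$ we claim that
\[
|(R^j)'(t+\Delta)/\Lambda_j-1|\le\tfrac12\qquad(j\le m).
\]
This follows by induction on $j$. The bound at step $j$ puts $R^j(t+\Delta)$ within $2|\Lambda_j\Delta|\le\delta_0$ of $t_j$. The next factor in the chain rule then has relative error at most $2L\ell_j|\Delta|$. These errors sum to at most $\frac13$, and $e^{1/3}-1<\frac12$.

By Eq.~(\ref{good}), there is thus an $r>0$ with the following two properties at all good times $n$. First, $\psi_n(w)=R^n(t+w/\Lambda_n)$ satisfies $|\psi_n'-1|\le\frac12$ for $|w|\le r$. Second, for $m<n$, the function $g_m(t+w/\Lambda_n)$ is holomorphic and uniformly bounded for $|w|\le re^{\lambda(n-m)/2}$.

\emph{Step 3: extra smoothness forces analyticity.} Suppose that $\rho(t)>\gamma>\ln B/\lambda$ at a typical $t$. For real $|w|\le r/2$ and good $n$, Eq.~(\ref{iter}) gives
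\[
\phi(\psi_n(w))=B^n\phi(t+w/\Lambda_n)-\sum_{m<n}B^{n-1-m}g_m(t+w/\Lambda_n).
\]
Fix an integer $k>\gamma$ with $e^{k\lambda/2}>B$. The first term on the right is a polynomial of degree less than $k$, plus an error $O(B^n|\Lambda_n|^{-\gamma})$ that tends to zero. On the complex disc $|w|\le r/2$, each $g_m(t+w/\Lambda_n)$ is a polynomial of degree less than $k$ plus a holomorphic remainder $O(e^{-k\lambda(n-m)/2})$. The weighted sum of these remainders is bounded uniformly in $n$.

The left side is bounded on the real segment, so the total polynomial part also has bounded coefficients. By Montel's theorem and the continuity of $\phi$, there is a subsequence along which $\psi_n$ tends to a univalent $\psi_\infty$ for which $\phi\circ\psi_\infty$ is analytic. Hence $\phi$ is analytic near $y=\psi_\infty(0)$, the limit of $t_n$ along this subsequence.

\emph{Step 4: contradiction.} If $\eta$ is carried by a returning cycle, then $y$ lies on that cycle, which contradicts Lemma 4.

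If $\eta$ has no atoms, the $t_n$ are almost surely distinct, since only countably many points are preperiodic. Take a disc $\mathcal D$ centered at $y$, of radius less than $r/4$, with $\phi$ analytic on its real diameter. Fix $m_1\ne m_2$ with $t_{m_1},t_{m_2}\in\mathcal D$. For large $n$ in the subsequence, $\psi_n^{-1}$ is defined on $\mathcal D$, and
\[
H_i(z)=R^{m_i}\big(t+\psi_n^{-1}(z)/\Lambda_n\big)\qquad(i=1,2)
\]
is a real inverse branch of $R^{n-m_i}$. Its image shrinks to $t_{m_i}$ as $n\to\infty$. For large $n$, the two images are therefore disjoint and relatively compact in $\mathcal D$.

Replace $H_1,H_2$ by iterates so that both invert the same map $R^q$. By the Schwarz lemma, $H_1$ has a real fixed point $t_*$ that attracts all of $\mathcal D$ and is unstable for $R^q$. The real points $H_1^j(H_2(t_*))$ differ from $t_*$, converge to it, and land on it under iteration of $R^q$. So $t_*$ is returning, while $\phi$ is analytic there. This again contradicts Lemma 4, and Eq.~(\ref{main}) follows.

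The last assertion of the theorem holds because the set of points of analyticity is open.\eop

\head{Results: Correlations and Specific Heat.}
Sites that are neighbors in $\Gamma_{N-n}$ are at distance $b^n$ in $\Gamma_N$. Let $C_n(K)$ be the limit, as $N\to\infty$, of the mean of $J_{ij}\langle s_is_j\rangle$ over the bonds of $\Gamma_{N-n}$, with thermal averages taken in $\Gamma_N$. This is the correlation function obtained from the recursion matrices of Ref.~\cite{AB}.

\begin{theorem}
For the lattices of Theorem 1, with $\varepsilon<1$, the following hold.

(a) The free energy is continuously differentiable for $K>0$ and analytic for $0\le K<K_c$. It is analytic at no $K\ge K_c$, and its exponent is $\ln B/\lambda$ at almost every $K>K_c$.

(b) On a dense set of $K>K_c$, one has $\alpha>1-\varepsilon$. The specific heat diverges at these points, in the sense that the difference quotients of the internal energy $U=df/dK$ are unbounded.

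(c) For almost every $K>K_c$, the empirical distribution of $C_1(K),C_2(K),\dots$ converges to a law independent of $K$. This law has no atoms, and its support is an interval.

(d) For almost every pair $K,\tilde K>K_c$, the empirical distribution of $(C_n(K),C_n(\tilde K))$ converges to the product of this law with itself.
\end{theorem}

\pf Let $Z_\pm$ be the partition functions of the cell with parallel and antiparallel terminals, so that $K_1=\frac12\ln(Z_+/Z_-)$. Some bond meets an internal spin, so $|d\ln Z_\pm/dK|<B$. Hence $|dK_1/dK|$ has a maximum smaller than $B$ on each compact interval. For $K>0$, all $t_n$ with $n\ge1$ lie in $[-\frac1{50},\frac12]$. The series (\ref{phi}) can therefore be differentiated once term by term.

For $0\le K<K_c$, a complex neighborhood of $t$ flows to $0$, so the series is analytic there. The rest of (a) follows from Theorems 1(b) and 2, together with Eq.~(\ref{transfer}).

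The fixed point of Theorem 1(c) is returning, so $\rho(t_*)<1+\varepsilon$ by Theorem 2. Its iterated preimages are dense in $[\frac15,1)$. Their trajectories avoid the turning points $\frac13$ and $\frac12$, which land on $\frac15$. Apart from finitely many zeros of $R'$ in $(\frac12,1)$, they thus all have the same exponent as $t_*$. Bounded difference quotients of $U$ would imply $\rho\ge2$. This proves (b).

Summing out $n$ generations leaves the model on $\Gamma_{N-n}$ at coupling $K_n$. The mean that defines $C_n$ is thus the derivative of $B^{-(N-n)}\ln Z_{N-n}$ at $K_n$. Derivatives of convergent convex functions converge wherever the limit is differentiable. Hence
\[
C_n(K)=U(K_n)\qquad(K\ge K_c).
\]
By (a), the convex function $f$ is not linear on any interval above $K_c$. So $U$ is continuous and strictly increasing there. The ergodic theorem now gives (c), with limit law the image of $\eta$ under $U\circ\tanh^{-1}$. Since $\eta$ is mixing, $\eta\times\eta$ is ergodic, which gives (d).\eop

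\head{Results: Singularities of the Original Model.}
Theorem 2 does not require a full band. It therefore applies to the lattice used in Ref.~\cite{AB} to display sensitivity to temperature, which has $p=4$, $p_a=40$, $p_b=1$, $m_1=8$, $m_2=9$, and $B=337$.

\begin{theorem}
The free energy of this lattice has $\rho<17$, and hence no seventeenth derivative, at uncountably many positive temperatures.
\end{theorem}

\pf In the variable $x\ge1$, the recursion of Ref.~\cite{AB} is
\[
X(x)=[1+A(x)]^{40}\,x_b,\qquad A(x)=\frac{(x^2-1)^2}{2x^2(1+x^4)},\qquad x_b=\frac{(1+t^8)(1-t^9)}{(1-t^8)(1+t^9)}.
\]
With $t=e^{-2y}$ we have $x_b=\tanh9y/\tanh8y$, so $1\le x_b\le\frac98$. Also $A(x)<1/(2x^2)$, and $A$ is increasing for $1<x^2<2$. In particular, $X$ maps $[1,\infty)$ into a compact subinterval. We need four estimates.

(i) $A(\sqrt3)=\frac1{15}$, so $X(\sqrt3)\ge(16/15)^{40}>13$.

(ii) For $x\ge13$, $X(x)<\frac98e^{20/169}<1.267$.

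(iii) For $1\le x\le1.267$, we have $A<0.032$ and $t<\frac18$. So $X(x)<1.001\cdot1.032^{40}<3.53$.

(iv) $A(3.55)>\frac1{30}$, so $X(3.55)>(31/30)^{40}>3.55$.

By (ii) and (iv), there is a fixed point $x_*\in(3.55,13)$. By (i)--(iii), the point $x_0=X(X(\sqrt3))$ satisfies $x_0<\sqrt3$ and $X(x_0)<x_*<X(\sqrt3)$. Hence $X(x_1)=x_*$ for some $x_1\in(x_0,\sqrt3)$.

The second iterate of $X$ sends $x_1,\sqrt3,x_*$ to $x_*,x_0,x_*$. It therefore maps each of $[x_1,\sqrt3]$ and $[\sqrt3,x_*]$ over their union. The topological entropy of $X$ is thus at least $\frac12\ln2$ \cite{MS}.

Since $337^2<2^{17}$, the variational principle gives an ergodic measure with entropy greater than $(\ln337)/17$. This measure has no atoms. By Ruelle's inequality \cite{Ruelle}, its Lyapunov exponent is at least its entropy. Theorem 2 completes the proof.\eop

The smoothness reported in Ref.~\cite{AB} can thus hold only to finite order when the recursion is chaotic. Singularities of high order would not be visible in plots of the free energy or its first derivative. The thermodynamic curves of that paper use a different parameter set, about which no claim is made here.

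\head{Results: A Sharp Bound on the Chaos.}
By Theorem 1(c), a single fixed point can have a Lyapunov exponent that is nearly $\ln B$ in ratio. Typical trajectories are limited to half of this.

\begin{theorem}
For any cell, consider a compact interval of couplings that is mapped into itself. On this interval the topological entropy is at most $\frac12\ln B$, and
\[
\limsup_{n\to\infty}\frac1n\ln\left|\frac{dK_n}{dK}\right|\le\frac12\ln B\qquad\text{for almost every }K.
\]
There are cells with arbitrarily large $B$ whose topological entropy is at least $\frac12\ln B-C$, where $C$ is an absolute constant.
\end{theorem}

\pf Let primes denote derivatives in $K$, and let $|K|\le K_{\max}$ on the interval. The function $2K_n$ is the difference of the logarithms of two partition functions of $\Gamma_n$. Each logarithm is convex, with slope in $[-B^n,B^n]$. Hence $|K_n'|\le B^n$ and $\int|K_n''|\,dK\le2B^n$. Integration by parts gives
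\[
\int(K_n')^2\,dK=\big[K_nK_n'\big]-\int K_nK_n''\,dK\le4K_{\max}B^n.
\]
By the Borel--Cantelli lemma, almost every $K$ has $|K_n'|\le nB^{n/2}$ for all large $n$. The entropy of a piecewise monotone interval map is the positive part of the growth rate of the total variation of its iterates \cite{MS}. By the Cauchy--Schwarz inequality, this variation is $O(B^{n/2})$.

For sharpness, let $\kappa(K)=\frac12\ln\cosh2K$ be the coupling of two bonds in series. The ratio $\kappa/K$ is strictly increasing and lies in $(0,1)$ for $K>0$. For integers $L,M$, with $M$ odd, put
\[
Y_i=\tanh[L(M\kappa-iK)],\qquad K_1=L\sum_{i=1}^M(-1)^i\tanh^{-1}[u_3(t^2)Y_i],
\]
with $u_3$ as in Lemma 2. Each $Y_i$ needs at most $3LM$ bonds. So $K_1$ is the recursion of a cell with $B=O(L^2M^2)$, and it maps $[-LM,LM]$ into itself.

For large $M$, the interval $[1,2]$ contains at least $cM$ points where $M\kappa/K=j+\frac12$ with $j$ an integer. At such a point, $Y_i$ differs from the sign of $j+\frac12-i$ by at most $2e^{-2L|j+1/2-i|}$. Summing over $i$ gives
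\[
K_1=L\left[(-1)^j\tanh^{-1}u_3(t^2)+O(e^{-L})\right],
\]
uniformly in $M$. Fix $L$ so large that $(-1)^jK_1>2$ at these points. Each interval between consecutive points is then mapped over $[1,2]$. The entropy is therefore at least $\ln(cM-1)\ge\frac12\ln B-C$.\eop

Together with Theorem 3, this shows that $\alpha\le0$ at almost every temperature of the chaotic phase, although $\alpha$ is close to $1$ on a dense set.

Some questions are left open. The cells of Theorem 1 are finite, but their size has not been estimated. Theorem 4 does not decide whether the chaotic temperatures of the original model have positive Lebesgue measure. Finally, the results concern correlations and thermodynamic functions of nonrandom lattices, and Edwards--Anderson order has not been addressed. For random couplings on diamond lattices, such order is proved in Ref.~\cite{Pei}.

\begin{thebibliography}{99}
\bibitem{MBK} S. R. McKay, A. N. Berker, and S. Kirkpatrick, Phys. Rev. Lett. \textbf{48}, 767 (1982).
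\bibitem{AB} N. Aral and A. N. Berker, Phys. Rev. B \textbf{79}, 014434 (2009); arXiv:0810.4586.
\bibitem{Potts} A. T\"urko\u{g}lu and A. N. Berker, arXiv:2006.01485; K. Jiang, J. Qiao, and Y. Lan, Phys. Rev. E \textbf{103}, 062117 (2021).
\bibitem{KSS} O. Kozlovski, W. Shen, and S. van Strien, Ann. Math. \textbf{166}, 145 (2007).
\bibitem{DEE} B. Derrida, J.-P. Eckmann, and A. Erzan, J. Phys. A \textbf{16}, 893 (1983).
\bibitem{BL} P. M. Bleher and M. Yu. Lyubich, Commun. Math. Phys. \textbf{141}, 453 (1991).
\bibitem{Qiao} J. Qiao, \textit{Julia Sets and Complex Singularities of Free Energies}, Mem. Am. Math. Soc. \textbf{234}, no. 1102 (2015).
\bibitem{dich} H. Ren and W. Shen, Invent. Math. \textbf{226}, 1057 (2021); S. Marmi and D. Smania, arXiv:2601.15105.
\bibitem{hier} A. N. Berker and S. Ostlund, J. Phys. C \textbf{12}, 4961 (1979); R. B. Griffiths and M. Kaufman, Phys. Rev. B \textbf{26}, 5022 (1982).
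\bibitem{RM} D. Ruelle, Commun. Math. Phys. \textbf{55}, 47 (1977); M. Misiurewicz, Publ. Math. IH\'ES \textbf{53}, 17 (1981).
\bibitem{GG} See, for example, L. A. Goldberg and H. Guo, arXiv:1409.5627, Sec. 2.3.
\bibitem{dMvS} W. de Melo and S. van Strien, \textit{One-Dimensional Dynamics} (Springer, 1993), Sec. V.2.
\bibitem{Milnor} J. Milnor, \textit{Dynamics in One Complex Variable}, 3rd ed. (Princeton University Press, 2006), Secs. 4 and 8.
\bibitem{DeMarco} L. DeMarco, Duke Math. J. \textbf{130}, 169 (2005).
\bibitem{Griffiths} R. B. Griffiths, J. Math. Phys. \textbf{8}, 478 (1967).
\bibitem{rigid} X. Buff and A. L. Epstein, Ergod. Theory Dyn. Syst. \textbf{27}, 1073 (2007); Z. Ji and J. Xie, Forum Math. Pi \textbf{11}, e11 (2023).
\bibitem{Weyl} H. Weyl, \textit{The Concept of a Riemann Surface}, 3rd ed. (Addison-Wesley, 1964), Chap. I.
\bibitem{MS} M. Misiurewicz and W. Szlenk, Studia Math. \textbf{67}, 45 (1980).
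\bibitem{Ruelle} D. Ruelle, Bol. Soc. Bras. Mat. \textbf{9}, 83 (1978).
\bibitem{Pei} Y. R. Pei, arXiv:2609.38220.
\end{thebibliography}

\end{document}
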